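\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\v#1{{\bf #1}}
\def\bl{\bm{\ell}}
\def\ct{\operatorname{ct}}
\def\ord{\operatorname{ord}}
\def\ff#1{^{\underline{#1}}}

\title{The number of states of a $p$-linear scheme modulo $p^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beukers showed that the constant terms of the powers of a Laurent polynomial in $n$ variables are generated modulo $p^r$ by a $p$-linear scheme with $O(r^{n+1})$ states. For each Newton polytope we determine the best possible bound that is independent of $p$. It is at most $r$ times the normalized volume $V$ of the polytope. When $p$ is taken into account, the worst case has order $r/(1+\log_p r)$, uniformly in $p$ and $r$. The same upper bound holds for all diagonals of rational functions. For a general Laurent polynomial and a fixed large prime, the least number of states is asymptotic to $Vr/\log_p r$.
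\end{abstract}
\maketitle

\section{Introduction}
The central binomial coefficients and the Ap\'ery numbers satisfy the Lucas congruences $a(pk+\ell)\equiv a(\ell)a(k)\pmod p$ for $0\le\ell<p$. Modulo $p^2$, Gessel \cite{Ge} found similar congruences for the Ap\'ery numbers, which involve the two sequences $a(k)$ and $ka(k)$. In this paper we ask how many sequences are needed modulo $p^r$. The following notion is due to Rowland and Zeilberger \cite{RZ}. We use it in the form of \cite{Be}.

\begin{definition}
Let $a:\Z_{\ge0}^d\to\Z_p$ and $r\ge1$. A $p$-linear scheme modulo $p^r$ for $a$, with $s$ states, is a vector $\v a$ of $s$ sequences with values in $\Z_p$, together with matrices $M_{\bl}$ over $\Z_p$, such that
$$
\v a(p\v k+\bl)\equiv M_{\bl}\,\v a(\v k)\pmod{p^r}\qquad(\v k\in\Z_{\ge0}^d,\ \bl\in\{0,\ldots,p-1\}^d)
$$
and $a$ is congruent modulo $p^r$ to a $\Z_p$-linear combination of the entries of $\v a$. We write $s(a;p,r)$ for the least possible $s$.
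\end{definition}

We begin with the sequences
$$
a_g(k)=\ct[g(\v x)^k],
$$
where $g$ is a Laurent polynomial in $x_1,\ldots,x_n$ with support in a lattice polytope $\Delta$, and $\ct$ is the constant term. We always assume that $n\ge1$, that $\v0$ lies in the interior $\Delta^\circ$, and that the lattice points of $\Delta$ generate $\Z^n$. Except for geometric sequences, this can be arranged by restricting $g$ to a face and changing the lattice. Put $V=n!\operatorname{vol}(\Delta)$. Let $\iota(m)$ be the number of lattice points in $m\Delta^\circ$, with $\iota(m)=0$ for $m\le0$.

Beukers \cite[Corollary 1.5]{Be} proved that $s(a_g;p,r)\le\rho\,\iota(\rho)$ for any positive integer $\rho$ with $\rho-\lceil\rho/p\rceil\ge r-1$. This gives a bound of order $r^{n+1}$ for all primes at once. Our first result is the optimal bound of this kind.

Write $\theta_i=x_i\partial/\partial x_i$. We call $g\in\Z[\v x^{\pm1}]$ \emph{regular} if for each face $\tau$ of $\Delta$, including $\Delta$ itself, the part $g_\tau$ of $g$ supported on $\tau$ and its derivatives $\theta_ig_\tau$ have no common zero in $(\C^*)^n$. This is a nonempty Zariski open condition \cite{Ko,Ba}. We call $g$ \emph{general} if it is regular and has a nondegenerate critical point in $(\C^*)^n$ whose critical value has degree $V$ over $\Q$. General polynomials exist for every $\Delta$, see Lemma \ref{exist}.

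\begin{theorem}\label{exact}
For every prime $p$, every $r\ge1$ and every $g\in\Z_p[\v x^{\pm1}]$ with support in $\Delta$,
$$
s(a_g;p,r)\le\beta(r):=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}\iota(r-i)\le Vr.
$$
If $g$ is general, then for each $r$ we have $s(a_g;p,r)=\beta(r)$ for all but finitely many $p$.
\end{theorem}

For example, $g=x+1+2/x$ has critical values $1\pm2\sqrt2$ and is general. Here $2r-1$ states always suffice, and for given $r$ they are needed for almost all $p$.

When $r$ is large compared to $p$, fewer states suffice. The next theorem gives the order of magnitude in the entire range.

\begin{theorem}\label{order}
There are constants $c,C>0$, depending only on $\Delta$, such that for all primes $p$ and all $r\ge1$,
$$
c\,\frac{r}{1+\log_pr}\le\max_g s(a_g;p,r)\le C\,\frac{r}{1+\log_pr}.
$$
The maximum is over all $g\in\Z_p[\v x^{\pm1}]$ with support in $\Delta$. A single $g$ with integer coefficients satisfies the lower bound for all $p$ and $r$.
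\end{theorem}

For general $g$ we can also determine the constant.

\begin{theorem}\label{asymptotic}
Let $g$ be general. For every sufficiently large prime $p$,
$$
s(a_g;p,r)\sim\frac{Vr}{\log_pr}\qquad(r\to\infty).
$$
\end{theorem}

Our last result concerns coefficients of rational functions.

\begin{theorem}\label{rational}
Let $P,Q\in\Z_p[z_1,\ldots,z_n]$ have total degree at most $D$, where $D\ge1$, and let $P(\v0)$ be a unit. Let $B$ be an $n\times d$ matrix and $\v b$ a vector, both with entries in $\Z_{\ge0}$. Let $a(\v k)$ be the coefficient of $\v z^{B\v k+\v b}$ in $Q/P$. Then for all $r\ge1$,
$$
s(a;p,r)\le C\left(\frac{r}{1+\log_pr}\right)^d,
$$
where $C$ depends only on $n,D,B,\v b$. For $a(\v k)=\prod_{i=1}^d\binom{2k_i}{k_i}$ the reverse inequality holds for all $p$ and $r$, with a positive constant depending only on $d$.
\end{theorem}

The bound in \cite[Corollary 4.2]{Be} has order $r^n$, both for the full array of coefficients ($d=n$) and for its diagonal ($d=1$). By Theorem \ref{rational} the Catalan, Motzkin and Ap\'ery numbers all need only $O(r/(1+\log_pr))$ states.

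Before \cite{Be}, Straub \cite{St} had given bounds that are exponential in $r$. More recently, Pineda Montoya \cite{PM} determined $s(a;p,r)$ for $r=2,3$ for the fifteen sporadic Ap\'ery-like sequences. Rowland and Yassawi \cite{RY} and Shvets \cite{Sh} study a different quantity, the size of the minimal automaton, which Shvets bounds by $p^{O(r)}$. He also shows that $s(a;p,r)\to\infty$ with $r$ for integer sequences whose generating series is D-finite and irrational. We know of no earlier general bound on $s(a;p,r)$ that is linear in $r$.

Our starting point is Beukers' computation with the Cartier operator. We weight the pole order by powers of $p$, as in \cite{BV,RY}. We then remove redundant states by Griffiths--Dwork reduction \cite{Gr,Ba}. The gain of a logarithm was suggested by Dwork's Boyarsky principle \cite{Dw}, that Frobenius depends analytically on the exponent $k$.

Two questions remain open. We do not determine the asymptotic constant in Theorem \ref{order}, because special $g$ and small $p$ are not covered by Theorem \ref{asymptotic}. We also do not know whether every irrational diagonal needs at least a constant times $r/\log r$ states for almost all $p$.

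\section{Main tool}\label{sec:tool}
The \emph{sections of level} $J\ge0$ of a sequence $a$ are the sequences $\v k\mapsto a(p^J\v k+\bl)$ with $\bl\in\{0,\ldots,p^J-1\}^d$. A section of level at least $J$ is a level $J$ section of another section. We write $\ord$ for the $p$-adic valuation and $k\ff m=k(k-1)\cdots(k-m+1)$. The letter $C$ denotes positive constants that may change from line to line.

\begin{lemma}\label{count}
Let $K$ be the module spanned by all sections of $a$ modulo $p^r$, and let $s=s(a;p,r)$.
\begin{enumerate}
\item The least number of generators of $K$ is $s$. No submodule of $K$ needs more generators.
\item If every section is congruent modulo $p^r$ to an element of a $\Q_p$-vector space $U$ of sequences, then $s\le\dim U$.
\item Any $m$ sections satisfy at least $m-s$ linear relations modulo $p^r$ whose coefficient vectors in $\Z_p^m$ are independent modulo $p$.
\end{enumerate}
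\end{lemma}

\begin{proof}
Over the principal ideal domain $\Z_p$, a submodule never needs more generators than the whole module. The span of the states of a scheme contains $K$. Conversely, any generators of $K$ are the states of a scheme. This proves (1).

In (2), evaluation at $\dim U$ suitable points is injective on $U$. So the $\Z_p$-valued elements of $U$ form a free module of rank at most $\dim U$, and its reduction contains $K$.

In (3), the quotient of $\Z_p^m$ by the module of relations has at most $s$ generators. Hence the image of the relations in $\mathbb F_p^m$ has codimension at most $s$.
\end{proof}

We treat two situations together. Each has a Laurent polynomial $f(\v z)$ over $\Z_p$, finite sets $X_m$ of lattice points, and a set of digit vectors $\bl$.
\begin{itemize}
\item[(C)] Here $\v z=(t,\v x)$, $f=1-tg(\v x)$ and $X_m=\{(j,\v u):0\le j<m,\ \v u\in(j+1)\Delta^\circ\}$. The digit vectors are $(\ell,\v0)$ with $0\le\ell<p$. We expand in powers of $t$.
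\item[(R)] Here $f$ is a polynomial of degree at most $D$ with unit constant term, and $X_m$ is the set of exponents of the monomials of degree at most $mD$. The digit vectors are those in $\{0,\ldots,p-1\}^n$. We expand at $\v z=\v0$.
\end{itemize}
In both situations
\begin{equation}\label{supports}
X_m+\operatorname{supp}f\subset X_{m+1},\qquad p\v v+\bl\in X_{pm}\ \Longrightarrow\ \v v\in X_m
\end{equation}
for lattice points $\v v$. In (C) the implication holds because $(pj+\ell+1)\Delta^\circ\subset p(j+1)\Delta^\circ$.

Let $M(m)$ be the $\Z_p$-module of fractions $A/f^m$ with $A$ supported in $X_m$. Then $M(m)\subset M(m+1)$. Put
$$
L=\Big\{\sum_{m\ge0}p^mF_m:\ F_m\in M(m+1)\Big\},\qquad
\Lambda_{\bl}\Big(\sum c_{\v u}\v z^{\v u}\Big)=\sum c_{p\v u+\bl}\,\v z^{\v u}.
$$
The following is a weighted form of the main proposition of \cite[Section 2]{Be}.

\begin{proposition}\label{cartier}
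We have $\Lambda_{\bl}L\subset L$ for every digit vector $\bl$.
\end{proposition}

\begin{proof}
Write $f(\v z)^p=f(\v z^p)-pG(\v z)$. The support of $G$ lies in the $p$-fold sum of $\operatorname{supp}f$. For $A$ supported in $X_m$ we have
$$
\frac{A}{f^m}=\sum_{i\ge0}p^i\binom{m+i-1}{i}\frac{Af^{(p-1)m}G^i}{f(\v z^p)^{m+i}}.
$$
The numerator $A_i=Af^{(p-1)m}G^i$ is supported in $X_{p(m+i)}$. By \eqref{supports},
$$
\Lambda_{\bl}\big(A_i/f(\v z^p)^{m+i}\big)=\Lambda_{\bl}(A_i)/f^{m+i}\in M(m+i).
$$
Hence $\Lambda_{\bl}$ maps $p^{m-1}M(m)$ into $\sum_{i\ge0}p^{m+i-1}M(m+i)$.
\end{proof}

\section{Constant terms of powers of Laurent polynomials}\label{sec:ct}
In this section we prove the upper bounds in Theorems \ref{exact} and \ref{asymptotic}. Let $I_m$ be the module of Laurent polynomials supported in $(m+1)\Delta^\circ$, over whichever coefficient ring is in use. Let $I=\bigoplus_{m\ge0}y^mI_m$, graded by the degree in a new variable $y$. Define a linear map $\Phi$ from $I$ to sequences by
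$$
\Phi(y^mQ)(k)=k\ff m\,\ct[Qg^{k-m}],
$$
which is read as $0$ for $k<m$.

\begin{corollary}\label{stable}
The set $\mathscr L$ of sequences $\sum_{m\ge0}\frac{p^m}{m!}\Phi(y^mQ_m)$, where $Q_m\in I_m$ has coefficients in $\Z_p$, contains $a_g$ and is closed under taking sections.
\end{corollary}

\begin{proof}
We are in situation (C). The generating series of $\Phi(y^mQ)/m!$ is the constant term in $\v x$ of $t^mQ/f^{m+1}$. Multiplying $t^j\v x^{\v u}/f^{m+1}$ by $1=(f+tg)^{m-j}$ shows that $M(m+1)=\sum_{i\le m}t^iI_i/f^{i+1}$. So $\mathscr L$ is the image of $L$ under $\ct$, and Proposition \ref{cartier} applies.
\end{proof}

Put $F_0=yg$ and $F_i=y\theta_ig$ for $1\le i\le n$. The operators $\nabla_0=y\partial_y+F_0$ and $\nabla_i=\theta_i+F_i$ act on $I$. They commute, being the conjugates of $y\partial_y$ and $\theta_i$ by $e^{yg}$. From the definition of $\Phi$ and from $\ct\circ\,\theta_i=0$ we get
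\begin{equation}\label{rules}
\Phi(\nabla_i\omega)=0\ \ (i\ge1),\qquad\Phi(\nabla_0\omega)(k)=k\,\Phi(\omega)(k),\qquad\Phi(y\omega)(k)=k\,\Phi(\omega)(k-1).
\end{equation}

\begin{proposition}\label{basis}
Let $g$ be regular. Over $\Q$, the space $I$ is a free $\Q[\nabla_0,\ldots,\nabla_n]$-module with a basis of monomials $\omega_1=1,\omega_2,\ldots,\omega_V$. Their degrees $m_j$ satisfy
\begin{equation}\label{beta}
0\le m_j\le n,\qquad\beta(r)=\sum_{j=1}^V\max(r-m_j,0).
\end{equation}
Put $e_j=\Phi(\omega_j)$. There is an integer $E\ge1$ such that for all $m$ and all $Q\in I_m$ with integer coefficients,
\begin{equation}\label{reduce}
\Phi(y^mQ)(k)=\sum_jP_j(k)e_j(k),\qquad P_j\in\Z[1/E][k],\quad\deg P_j\le m-m_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be the ring spanned by the $y^m\v x^{\v u}$ with $\v u\in m\Delta$. We use two known facts over $\Q$. First, for regular $g$ the elements $F_0,\ldots,F_n$ form a homogeneous system of parameters of $S$ \cite[Theorem 4.8]{Ba}. Second, up to a shift in degree, $I$ is the canonical module of the Cohen--Macaulay ring $S$ \cite[Theorem 6.3.5]{BH}, so it is a maximal Cohen--Macaulay module. It follows that $I$ is free of finite rank over the polynomial ring $\Q[F_0,\ldots,F_n]$. Any monomials $\omega_j$ that form a basis of $I/\sum F_iI$ are a basis, and we may take $\omega_1=1$.

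The Hilbert series of $I$ is
$$
\sum_{m\ge0}\iota(m+1)t^m=\frac{\sum_jt^{m_j}}{(1-t)^{n+1}}.
$$
By Ehrhart's theorem, $\iota(m+1)$ is for $m\ge0$ a polynomial of degree $n$ with leading coefficient $V/n!$. So the rank is $V$ and $m_j\le n$. Multiply by $(1-t)^{n-1}$ and take the coefficient of $t^{r-1}$ to obtain \eqref{beta}.

By Gordan's lemma, the algebra $S$ and the $S$-module $I$ are generated over $\Z$ by finitely many monomials. Express in our basis the generators of $I$ and the products of the generators of $S$ with the $\omega_j$. Let $E$ be a common denominator. Then the $\omega_j$ are also a basis over $\Z[1/E][F_0,\ldots,F_n]$.

The part of highest degree of $\nabla^{\bm\alpha}\omega_j$ is $F^{\bm\alpha}\omega_j$. By induction on $m$, the $\nabla^{\bm\alpha}\omega_j$ with $|\bm\alpha|+m_j\le m$ form a $\Z[1/E]$-basis of the elements of $I$ of degree at most $m$. This gives the freeness, and \eqref{reduce} follows from \eqref{rules}.
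\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{exact}]
By Corollary \ref{stable}, every section of $a_g$ is congruent modulo $p^r$ to a combination of the sequences $\Phi(y^m\v x^{\v u})$ with $m<r$ and $\v u\in(m+1)\Delta^\circ$. Form the matrix with these sequences as rows. If $g$ is regular, its rank is at most $\beta(r)$ by \eqref{beta} and \eqref{reduce}.

The minors of size $\beta(r)+1$ are polynomials over $\Z$ in the coefficients of $g$. They vanish on a Zariski dense set, hence identically. So the rank bound holds for every $g$, and Lemma \ref{count}(2) applies. Finally $\beta(r)\le Vr$ by \eqref{beta}.
\end{proof}

Let $g$ be regular and let $\v e=(e_1,\ldots,e_V)^t$, so that $e_1=a_g$. Define a matrix $A$ of polynomials over $\Z[1/E]$, of degree at most $n+1$, by
$$
y\omega_i\equiv\sum_jA_{ij}(\nabla_0)\omega_j\pmod{\nabla_1I+\cdots+\nabla_nI}.
$$
Put $T(k)=A(k)/k$. Then \eqref{rules} gives
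\begin{equation}\label{recurrence}
\v e(k-1)=T(k)\v e(k)\qquad(k\ge1).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{asymptotic}]
We only need that $g$ is regular and $p\nmid E$. Since $p^m/m!\in\Z_p$, each element of $\mathscr L$ is congruent modulo $p^r$ to $N(k)\v e(k)$ for a row vector $N\in\Z_p[k]^V$. Let $q=p^J$ with $J\ge1$. A section of $a_g$ of level at least $J$ is therefore congruent to some $N(qk+\ell)\v e(qk+\ell)$ with $0\le\ell<q$.

Modulo $p^r$, the polynomial $N(qk+\ell)$ has degree less than $r/J$ in $k$. By \eqref{recurrence} the section is congruent to
$$
\frac{\widetilde N(k)\,\v e(qk+q)}{(qk+1)\cdots(qk+q)},\qquad\widetilde N\in\Q_p[k]^V,\quad\deg\widetilde N\le r/J+(n+1)q.
$$
There are fewer than $q$ sections of lower level. So Lemma \ref{count}(2) gives $s(a_g;p,r)\le Vr/J+Cp^J$. Now take $J=\lfloor\log_p(r/\log^2r)\rfloor$ and let $r\to\infty$.
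\end{proof}

\section{Power series coefficients of rational functions}\label{sec:rational}
The last proof used that the reduction \eqref{reduce} is $p$-integral. If we give up the constant $V$, denominators of size $p^{Cr}$ can be tolerated. This allows us to drop all hypotheses.

We work in situation (R) with $f=P$, and now $\theta_i=z_i\partial/\partial z_i$. By the $(B,\v w)$-\emph{slice} of a power series we mean the sequence of its coefficients at $\v z^{B\v k+\v w}$, for $\v k\in\Z_{\ge0}^d$.

\begin{lemma}\label{gd}
There is a nonzero polynomial $\mathcal E$ over $\Z$ in the coefficients of $P$, depending only on $n$ and $D$, such that for all $m\ge1$,
\begin{equation}\label{gdeq}
(m-1)!\,\mathcal E(P)^mM(m)\subset\sum_{|\bm\alpha|\le m}\theta^{\bm\alpha}M(n).
\end{equation}
For all $P,B,\v w$, the $(B,\v w)$-slices of the elements of $M(m)$ span a space of dimension at most $\binom{nD+n}{n}\binom{m+d}{d}$.
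\end{lemma}

\begin{proof}
Let $\Pi_m$ be the module of polynomials of degree at most $mD$. Consider the map
$$
(\Pi_n)^{n+1}\to\Pi_{n+1},\qquad(A_0,\ldots,A_n)\mapsto A_0P+\sum_{i=1}^nA_i\theta_iP.
$$
For $P=1+\sum z_i^D$ it is surjective over $\Q$, because a monomial of degree greater than $nD$ is divisible by some $z_i^D$. Let $\mathcal E$ be a maximal minor that is nonzero for this $P$. For any $P$ the image contains $\mathcal E(P)\Pi_{n+1}$, by Cramer's rule.

Let $m>n$. Each monomial in $\Pi_m$ is a product of monomials in $\Pi_{n+1}$ and $\Pi_{m-n-1}$. So for $A\in\Pi_m$ we can write $\mathcal E(P)A=A_0P+\sum A_i\theta_iP$ with all $A_i\in\Pi_{m-1}$. Then
$$
(m-1)\mathcal E(P)\frac{A}{P^m}=\frac{(m-1)A_0+\sum\theta_iA_i}{P^{m-1}}-\sum_{i=1}^n\theta_i\Big(\frac{A_i}{P^{m-1}}\Big).
$$
Since $M(m)\subset M(n)$ for $m\le n$, we obtain \eqref{gdeq} by induction.

On slices, $\theta^{\bm\alpha}$ acts as multiplication by a polynomial in $\v k$ of degree at most $|\bm\alpha|$. This gives the dimension bound when $\mathcal E(P)\ne0$. Such $P$ are $p$-adically dense, and the bound expresses the vanishing of minors that are continuous in $P$. So it holds for all $P$.
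\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{rational} and \ref{order}]
Constants depend only on $n,D,B,\v b$. We first change the denominator. Let $\delta=\deg\mathcal E$. Each coefficient of $P$ is congruent modulo $p$ to $\delta+1$ integers in $[0,(\delta+1)p)$, and $\mathcal E$ cannot vanish on the resulting grid. So there is $\widetilde P\equiv P\pmod p$ with integer coefficients and $0<|\mathcal E(\widetilde P)|\le Cp^\delta$. In particular $\ord\mathcal E(\widetilde P)\le\gamma-1$ for an integer $\gamma$ that depends only on $n,D$. From now on we form $M(m)$ and $L$ with $f=\widetilde P$. We have
$$
\frac QP=\sum_{m\ge0}\frac{Q(\widetilde P-P)^m}{\widetilde P^{m+1}}\in L.
$$

Consider a section $a(p^j\v k+\bl)$. Write $B\bl+\v b=p^j\v w+\bl'$ with $\bl'\in\{0,\ldots,p^j-1\}^n$. Then $\v w$ lies in a finite set $\mathcal W$ depending only on $B,\v b$. By Proposition \ref{cartier}, the section is the $(B,\v w)$-slice of an element of $L$. Modulo $p^r$ this element lies in $M(r)$. Lemmas \ref{count}(2) and \ref{gd} now give $s(a;p,r)\le Cr^d$, which suffices when $r<p^2$.

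Suppose that $r\ge p^2$, and put
$$
J=\lfloor\tfrac12\log_pr\rfloor,\qquad q=p^J,\qquad m=\lceil(\gamma+1)r/J\rceil.
$$
Modulo $p^r$, a section of level at least $J$ is given by the coefficients of some $F\in M(r)$ at
$$
\v u=qB\v k+B\bl+\v w,\qquad\bl\in\{0,\ldots,q-1\}^d,\quad\v w\in\mathcal W.
$$
By \eqref{gdeq} these coefficients equal $p^{-\gamma r}\sum_{\bm\alpha}\v u^{\bm\alpha}[\v z^{\v u}]F_{\bm\alpha}$ with $F_{\bm\alpha}\in M(n)$. Expand $\v u^{\bm\alpha}$ in monomials in the entries of $qB\v k$. The monomials of degree at least $m$ are divisible by $p^{(\gamma+1)r}$, so they can be omitted. What remains is a $\Q_p$-linear combination of sequences
\begin{equation}\label{remain}
\pi(qB\v k)\,[\v z^{\v u}]H,\qquad H\in M(n),\quad\pi\text{ a polynomial of degree }<m.
\end{equation}

We now move all these sequences to a slice that does not depend on $\bl$. Let $\v1=(1,\ldots,1)^t$ and $\v v=B(q\v1-\bl)$. Then $\v v$ has nonnegative entries, with sum $|\v v|\le Cq$. The sequence \eqref{remain} is the $(qB,qB\v1+\v w)$-slice of
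$$
\pi(\theta-qB\v1-\v w)(\v z^{\v v}H).
$$
Let $M^+(i)$ be defined as $M(i)$, with $D+1$ in place of $D$. Multiplying numerator and denominator by $\widetilde P^{|\v v|}$ shows that $\v z^{\v v}H\in M^+(n+|\v v|)$. Each $\theta_j$ maps $M^+(i)$ into $M^+(i+1)$. By Lemma \ref{gd} for $M^+$, the sequences \eqref{remain}, for all $\bl$ and $\v w$ together, span a space of dimension at most $C(q+m)^d$.

There are fewer than $q^d$ sections of level below $J$. Hence
$$
s(a;p,r)\le C(\sqrt r+r/J)^d.
$$
This is the required bound, since $J\ge(1+\log_pr)/5$ and $1+\log_pr\le C\sqrt r$.

For Theorem \ref{order}, choose $\v h\in\Z_{\ge0}^n$ with $\v h+\Delta\subset\R_{\ge0}^n$. Then $a_g(k)$ is the coefficient of $t^k\v x^{k\v h}$ in $1/(1-t\v x^{\v h}g)$, and the case $d=1$ applies.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{order} and \ref{rational}]
Choose a minimal set of vertices $\v u_1,\ldots,\v u_h$ of $\Delta$ whose convex hull contains $\v0$. They are affinely independent and $h\ge2$. Their integer relations are the multiples of one relation $\sum w_i\v u_i=\v0$ with all $w_i>0$. Put $w=\sum w_i$ and $g=\sum\v x^{\v u_i}$. Then
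$$
b(k):=a_g(wk)=\frac{(wk)!}{(w_1k)!\cdots(w_hk)!}.
$$
Constants now depend only on the $w_i$. Let $m\ge1$, and let $q$ be the least power of $p$ with $q\ge wm$. For $0\le\ell<m$ we have $b(X+\ell)=b(X)N_\ell(X)/N_0(X)$, where
$$
N_\ell(X)=\prod_{\nu=1}^{w\ell}(wX+\nu)\ \prod_{i=1}^h\ \prod_{\nu=w_i\ell+1}^{w_im}(w_iX+\nu).
$$
For $\ell\ge1$ the function $N_\ell/N_0$ has a pole of order $h-1$ at $X=-\ell$, whereas the functions with smaller index have none there. So the $N_\ell$ are linearly independent polynomials of degree $wm$.

It follows that there are $\kappa_1,\ldots,\kappa_m\in\{0,\ldots,wm\}$ for which $\det(N_\ell(q\kappa_i))$ is a nonzero integer. Its absolute value is at most $m!\,(2w^2qm)^{wm^2}$. The $N_0(q\kappa_i)$ are nonzero integers, and Legendre's formula gives $\ord b(q\kappa_i)\le h\log_p(w^2qm)$. As $q<pwm$, we obtain
\begin{equation}\label{minor}
\ord\det\big(b(q\kappa_i+\ell)\big)\le C_1m^2(1+\log_pm)
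\end{equation}
with a constant $C_1\ge1$.

The rows of this matrix are the values of the sections $k\mapsto a_g(qk+w\ell)$ at the points $w\kappa_i$. If $s(a_g;p,r)\le m/2$, then Lemma \ref{count}(3) shows that the left side of \eqref{minor} is at least $rm/2$. Hence $s(a_g;p,r)>m/2$ whenever $r>2C_1m(1+\log_pm)$. Take $m=\lfloor r/(3C_1(1+\log_pr))\rfloor$. If this number is zero, use $s\ge1$ instead. This proves Theorem \ref{order}.

For Theorem \ref{rational} take $h=2$ and $w_1=w_2=1$, so that $b(k)=\binom{2k}{k}$. The rows of the $d$-th Kronecker power of our matrix are values of $m^d$ sections of $\prod b(k_i)$. Its determinant has valuation at most $dC_1m^{d+1}(1+\log_pm)$. So $s>m^d/2$ whenever $r>2dC_1m(1+\log_pm)$, and we conclude in the same way.
\end{proof}

\section{Lower bounds for general Laurent polynomials}\label{sec:lower}
It remains to prove the lower bounds in Theorems \ref{exact} and \ref{asymptotic}. We first check that their hypothesis can be met.

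\begin{lemma}\label{exist}
The general $g$ are Zariski dense among the Laurent polynomials supported in $\Delta$.
\end{lemma}

\begin{proof}
Write $g=\sum g_{\v u}\v x^{\v u}$. The pairs $(g,\xi)$ with $\theta_ig(\xi)=0$ for all $i$ form a vector bundle over the torus, hence a smooth irreducible variety. By Kouchnirenko's theorem \cite{Ko}, a generic $g$ has $V$ critical points in the torus, counted with multiplicity. By generic smoothness they are nondegenerate, and by irreducibility they are permuted transitively by monodromy.

Locally the critical values $c_j=g(\xi_j)$ satisfy $\partial c_j/\partial g_{\v u}=\xi_j^{\v u}$. The lattice points of $\Delta$ generate $\Z^n$, so the $c_j$ are distinct functions of $g$. Thus $\prod_j(X-c_j)$ is irreducible over the field of rational functions in the $g_{\v u}$ over $\Q$. By Hilbert's irreducibility theorem it stays irreducible for a Zariski dense set of integer specializations.
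\end{proof}

From now on $g$ is general, and we use the notation of Section \ref{sec:ct}. By Galois conjugation $g$ has $V$ nondegenerate critical points, with distinct nonzero critical values $c_1,\ldots,c_V$ of degree $V$ over $\Q$.

For a row vector $N$ of rational functions put $(\sigma N)(k)=N(k-1)T(k)$. Let $R_\ell=\sigma^\ell(1,0,\ldots,0)$. Then $k\ff\ell R_\ell$ has entries in $\Z[1/E][k]$, and \eqref{recurrence} gives
\begin{equation}\label{shifts}
a_g(k-\ell)=R_\ell(k)\v e(k)\qquad(k\ge\ell).
\end{equation}
Let $W_m\in\Q(k)$ be the determinant with rows $(R_\ell,R_\ell',\ldots,R_\ell^{(m-1)})$ for $0\le\ell<Vm$.

\begin{lemma}\label{wronskian}
There are column vectors $\psi_1,\ldots,\psi_V$ with entries in $k^{-n/2}\C((1/k))$, and with nonzero determinant, such that $T(k)\psi_j(k)=c_j^{-1}\psi_j(k-1)$. Moreover $W_m\ne0$ for all $m\ge1$. For fixed $p$, the leading coefficient of $W_m$ at infinity has $p$-adic valuation $O(m^2)$.
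\end{lemma}

\begin{proof}
By the holomorphic Morse lemma, there are coordinates near the $j$-th critical point in which $g=c_j\exp(-\sum\zeta_i^2)$. Let $\mathcal B$ be a small real ball around $\bm\zeta=\v0$. In the definition of $\Phi$, replace $\ct$ by integration over $\mathcal B$ against $dx_1\cdots dx_n/(x_1\cdots x_n)$. By Laplace's method, the resulting sequences are $c_j^k$ times functions with asymptotic expansions in $k^{-n/2}\C((1/k))$.

The last two rules in \eqref{rules} still hold exactly. By Stokes' theorem, the first holds up to terms that are exponentially smaller than $c_j^k$. So the expansions belonging to $\omega_1,\ldots,\omega_V$ form a vector $\psi_j$ that satisfies the stated equation. After scaling, its first entry is $\varphi_j=k^\alpha(1+O(1/k))$ with $\alpha=-n/2$.

Let $\Psi=(\psi_1,\ldots,\psi_V)$. We have $R_\ell(k)\psi_j(k)=c_j^{-\ell}\varphi_j(k-\ell)$, so Leibniz' rule gives
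$$
K_m:=W_m(\det\Psi)^m=\det\big(c_j^{-\ell}\varphi_j^{(\mu)}(k-\ell)\big).
$$
Here the rows are indexed by $\ell<Vm$ and the columns by $(\mu,j)$ with $\mu<m$. Insert the Taylor series $\varphi_j^{(\mu)}(k-\ell)=\sum_\nu\varphi_j^{(\mu+\nu)}(k)(-\ell)^\nu/\nu!$ and apply the Cauchy--Binet formula. Each term chooses $m$ distinct values of $\nu$ for each $j$. The series $\varphi_j^{(i)}$ begins with $\alpha\ff ik^{\alpha-i}$. So the highest possible power of $k$ comes only from the choice $\nu=0,\ldots,m-1$ for all $j$. Up to sign its coefficient is
\begin{equation}\label{leading}
\det\Big(\frac{c_j^{-\ell}\ell^\nu}{\nu!}\Big)\det\big(\alpha\ff{\mu+\nu}\big)^V
=\pm\prod_{i<j}(c_i^{-1}-c_j^{-1})^{m^2}\prod_jc_j^{-m(m-1)/2}\prod_{\mu<m}\big(\mu!\,\alpha\ff\mu\big)^V.
\end{equation}
The first determinant is a confluent Vandermonde determinant. The second reduces to an ordinary one through $\alpha\ff{\mu+\nu}=\alpha\ff\mu(\alpha-\mu)\ff\nu$.

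Since $\alpha<0$, \eqref{leading} is a nonzero algebraic number. Hence $\det\Psi\ne0$ and $W_m\ne0$. The integer $2^\mu\alpha\ff\mu$ divides $(n+2\mu)!$, so \eqref{leading} has valuation $O(m^2)$ at any fixed place above $p$. The last assertion follows from $W_m=K_m(W_1/K_1)^m$.
\end{proof}

The next lemma measures the independence of $e_1,\ldots,e_V$. Its proof combines a zero estimate in the style of Shidlovskii's lemma with a bound on the size of a determinant.

\begin{lemma}\label{measure}
There is a constant $C_0$, depending only on $g$, with the following property. Let $p$ be any prime and $h\ge1$. Let $N\in\Z_p[k]^V$ have degree at most $h$, and suppose that not all its coefficients are divisible by $p$. If $N(k)\v e(k)\equiv0\pmod{p^\rho}$ for all $k\ge0$, then $\rho\le C_0h/\log p$.
\end{lemma}

\begin{proof}
Constants depend only on $g$. Let $Y\in\Q[k]^V$ be nonzero, of degree at most $2h$. We claim that $Y,\sigma Y,\ldots,\sigma^{V-1}Y$ are independent over $\Q(k)$. Choose $j$ with $\chi=Y\psi_j\ne0$. A nontrivial relation with coefficients $\gamma_\ell\in\Q[k]$ would give
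$$
\sum_{\ell<V}\gamma_\ell(k)c_j^{-\ell}\chi(k-\ell)=0.
$$
Its leading term is a nontrivial equation over $\Q$ of degree less than $V$ for $c_j^{-1}$. This is impossible, and the claim follows.

The determinant of these $V$ vectors is thus a nonzero rational function with at most $Ch$ zeros. We have $\v e(k)\ne\v0$ for all $k\ge0$, by \eqref{recurrence} and $e_1(0)=1$. So if $Y(k)\v e(k)=0$ for $0\le k\le k_0$, then the determinant vanishes for $V\le k\le k_0$. This forces $k_0<Ch$.

Consequently the integer matrix with rows $\big(\binom kie_j(k)\big)_{0\le k\le Ch}$, for $0\le i\le2h$ and $1\le j\le V$, has independent rows. Its entries are at most $C^h$ in absolute value. So it has a nonzero maximal minor of valuation at most $Ch^2/\log p$. Replacing $\binom ki$ by $k^i$ multiplies this minor by $\prod_{i\le2h}i!^V$. Since $\ord i!\le i/(p-1)$, the new minor also has valuation at most $Ch^2/\log p$.

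On the other hand, the coefficient vectors of $N,kN,\ldots,k^hN$ are independent modulo $p$. They give $h+1$ combinations of the rows that vanish modulo $p^\rho$. Hence $(h+1)\rho\le Ch^2/\log p$.
\end{proof}

In particular, for fixed $h$ and large $p$ the sequences $k^ie_j(k)$ with $i\le h$ are independent modulo $p$. We need two more lemmas. The first uses the facet operators that are familiar from contiguity relations for $A$-hypergeometric systems \cite{GKZ}.

\begin{lemma}\label{resonance}
The matrix $T(\kappa)$ is invertible for every integer $\kappa\le-1$.
\end{lemma}

\begin{proof}
Over $\Q$, the space $H_\kappa=I/((\nabla_0-\kappa)I+\sum_{i\ge1}\nabla_iI)$ has basis $\omega_1,\ldots,\omega_V$. Multiplication by $y$ induces a map $H_{\kappa-1}\to H_\kappa$ with matrix $A(\kappa)$. So it suffices to show that $yI$ maps onto $H_\kappa$.

Let $\lambda$ run over the linear forms that equal $1$ on a facet of $\Delta$. To a monomial $y^m\v x^{\v u}$ attach $\delta=m-\max_\lambda\lambda(\v u)$, and the number $\nu$ of forms that attain this maximum. The monomial lies in $I$ exactly when $\delta>-1$, and in $yI$ exactly when $\delta>0$. Take a monomial in $I$ and a form $\lambda=(\lambda_1,\ldots,\lambda_n)$ that attains the maximum. Then
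$$
\Big(\nabla_0-\kappa-\sum_{i=1}^n\lambda_i\nabla_i\Big)y^m\v x^{\v u}
=(\delta-\kappa)y^m\v x^{\v u}+\sum_{\v v}(1-\lambda(\v v))g_{\v v}\,y^{m+1}\v x^{\v u+\v v},
$$
and $\delta-\kappa>0$. So in $H_\kappa$ our monomial is a combination of monomials $y^{m+1}\v x^{\v u+\v v}$ with $\v v\in\Delta$ and $\lambda(\v v)<1$.

For each of these, $\delta$ is at least as large as before. If it is the same, then every form that attains the maximum at $\v u+\v v$ also does so at $\v u$ and equals $1$ at $\v v$. This excludes $\lambda$, so $\nu$ has decreased. The values of $\delta$ have bounded denominators. After finitely many steps, therefore, only monomials in $yI$ remain.
\end{proof}

\begin{lemma}\label{inverse}
Let $\rho\ge1$, $p>\rho$ and $p\nmid E$. For each $j$ there is $N_j\in\Z_p[X]^V$ such that
$$
p^{m_j}e_j(k)\equiv N_j(pk)\,\v e(pk+p-1)\pmod{p^\rho}\qquad(k\ge0).
$$
\end{lemma}

\begin{proof}
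Write $\omega_j=y^m\v x^{\v u}$ and $g(\v x^p)=g(\v x)^p+pG(\v x)$. The substitution $\v x\mapsto\v x^p$ preserves constant terms, so
$$
p^me_j(k)=\sum_{i\ge0}\frac{p^{m+i}k\ff{m+i}}{i!}\ct\big[\v x^{p\v u}G^ig^{p(k-m-i)}\big].
$$
The terms with $i\ge\rho$ vanish modulo $p^\rho$, and in the others $i!$ is a unit. Put $m'=p(m+i)+p-1$. Then $\v x^{p\v u}G^i\in I_{m'}$. Collecting the factors divisible by $p$ gives
$$
(pk+p-1)\ff{m'}=p^{m+i}k\ff{m+i}\,U_i(pk),
$$
where $U_i\in\Z[X]$ and $p\nmid U_i(0)$. So the $i$-th term equals
$$
\frac{1}{i!\,U_i(pk)}\,\Phi\big(y^{m'}\v x^{p\v u}G^i\big)(pk+p-1).
$$
Modulo $p^\rho$ the function $1/U_i(pk)$ is a polynomial in $pk$ over $\Z_p$. Now apply \eqref{reduce}.
\end{proof}

\begin{proof}[Proof of the equality in Theorem \ref{exact}]
Fix $r$. By Lemma \ref{wronskian} there is an integer $\ell_0\ge0$ with $W_r(-1-\ell_0)\ne0$. We have
$$
R_{\ell+\ell_0}(k)=R_\ell(k-\ell_0)\,T(k-\ell_0+1)\cdots T(k),
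$$
and by Lemma \ref{resonance} the product of matrices is invertible at $k=-1$. So the Taylor expansions of the $R_\ell(X-1)$ with $\ell_0\le\ell<\ell_0+Vr$ form a basis of $(\Q[X]/X^r)^V$. For all large $p$ these expansions have coefficients in $\Z_p$ and form a basis of $(\Z_p[X]/X^r)^V$.

Let also $p\ge\ell_0+Vr$. Substitute $X=p(k+1)$ and multiply by $\v e(pk+p-1)$. By \eqref{shifts}, the basis elements become the sections $a_g(pk+p-1-\ell)$. Hence the module $K$ of Lemma \ref{count} contains the reductions of all sequences $N(pk)\v e(pk+p-1)$ with $N\in\Z_p[X]^V$.

This set of sequences is closed under multiplication by $pk$. By Lemma \ref{inverse}, $K$ therefore contains all $p^{i+m_j}k^ie_j(k)$. In particular it contains the $\beta(r)$ sequences $p^{r-1}k^ie_j(k)$ with $i+m_j<r$. For large $p$ these span an $\mathbb F_p$-vector space of dimension $\beta(r)$, by Lemma \ref{measure}. Lemma \ref{count}(1) gives $s(a_g;p,r)\ge\beta(r)$.
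\end{proof}

For Theorem \ref{asymptotic} we need a version of Lemma \ref{measure} on residue classes. For a polynomial or power series $F$, or a vector of them, let $\ord F$ be the least valuation of a coefficient. From here on, constants may depend on $g$ and $p$.

\begin{lemma}\label{classes}
Let $p$ be sufficiently large in terms of $g$. Let $q=p^J$ with $J\ge1$, and let $0\le\ell<q$ and $h\ge1$. Suppose that $N\in\Z_p[k]^V$ has degree at most $h$ and that $N(k)\v e(qk+\ell)\equiv0\pmod{p^r}$ for all $k\ge0$. Then $\ord N\ge r-C(h+J^2)$.
\end{lemma}

\begin{proof}
We assume that $p\nmid E$, $p>2n+1$ and $\log p>(4n+1)C_0$. Let $\mathcal O$ be the ring of series $\sum b_ik^i$ over $\Z_p$ with $\ord b_i\ge i/2$. It is stable under the substitutions $k\mapsto p^ik+u$ with $i\ge0$ and $u\in\Z$. Since $\ord(p^m/m!)\ge m/2$, it follows from \eqref{reduce} that $\mathscr L\subset\sum_j\mathcal Oe_j$. Also $p^ne_j\in\mathscr L$. So Corollary \ref{stable} provides a matrix $\Gamma$ over $\mathcal O$ with
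$$
p^n\v e(pk+p-1)=\Gamma(k)\v e(k).
$$

We show that $\det\Gamma\ne0$. By Lemma \ref{inverse} there is a matrix $Y$ of polynomials over $\Z_p$ such that
$$
\big(Y(pk)\Gamma(k)-p^{2n}\big)\v e(k)\equiv\v0\pmod{p^{2n+1}}.
$$
Modulo $p^{2n+1}$ the elements of $\mathcal O$ are polynomials of degree at most $4n+1$. By Lemma \ref{measure} the sequences $k^ie_j(k)$ with $i\le4n+1$ are independent modulo $p$. Thus $Y(pk)\Gamma(k)$ is congruent to $p^{2n}$ times the identity modulo $p^{2n+1}$, and $\det\Gamma\ne0$.

For a digit $\nu$ put $\Gamma_\nu(k)=T(pk+\nu+1)\cdots T(pk+p-1)\Gamma(k)$. This is a matrix over $\mathcal O$ with nonzero determinant, and $p^n\v e(pk+\nu)=\Gamma_\nu(k)\v e(k)$. Iteration gives
$$
p^{nJ}\v e(qk+\ell)=\Gamma^*(k)\v e(k),
$$
where $\Gamma^*$ is a product of $J$ matrices $\Gamma_\nu(p^ik+u)$ with $i<J$. For a nonzero $F\in\mathcal O$, let $\mu$ be the largest index of a coefficient of least valuation. The coefficient of $k^\mu$ in $F(p^ik+u)$ has valuation $\ord F+i\mu$. Apply this to the $\det\Gamma_\nu$. Since $\ord$ is additive on products, we get $\ord\det\Gamma^*\le CJ^2$.

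We may assume that $N\ne0$. Dividing by a power of $p$, and lowering $r$ accordingly, we may assume that $\ord N=0$. Put $b=\ord(N\Gamma^*)$. Multiplication by the adjugate of $\Gamma^*$ shows that $b\le CJ^2$. The coefficient of $k^i$ in $N\Gamma^*$ has valuation at least $(i-h)/2$. So the terms of degree above $4(h+b)$ are divisible by $p^{h+2b}$.

Omit these terms and divide by $p^b$. We obtain a polynomial vector $N^*$ of degree at most $4(h+b)$ with $\ord N^*=0$ and
$$
\ord\big(N^*(k)\v e(k)\big)\ge\min(r-b,h+b)\qquad\text{for every integer }k\ge0.
$$
Since $\log p>4C_0$, Lemma \ref{measure} shows that this minimum is less than $h+b$. Hence $r<h+2b\le C(h+J^2)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{asymptotic}]
Fix $p$ as in Lemma \ref{classes} and fix $0<\varepsilon<1$. For large $r$ put $m=\lfloor(1-\varepsilon)r/\log_pr\rfloor$. Let $q=p^J$ be the least power of $p$ with $q\ge2Vm$.

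For $\ell<Vm$ the vectors $N_\ell=k\ff{Vm}R_\ell$ lie in $\Z_p[k]^V$ and have degree at most $Cm$. The determinant with rows $(N_\ell,N_\ell',\ldots,N_\ell^{(m-1)})$ is $W=(k\ff{Vm})^{Vm}W_m$. It is a polynomial of degree at most $Cm^2$. By Lemma \ref{wronskian} it is nonzero, and its leading coefficient has valuation at most $Cm^2$.

We choose a residue class on which $W$ is not too small. Let $\eta\in\overline\Q_p$ be a root of $W$. For $0\le i<J$, the proportion of $u\in\{0,\ldots,q-1\}$ with $\ord(u-\eta)>i$ is at most $p^{-i-1}$. The polynomial $qk+u-\eta$ has valuation $\min(J,\ord(u-\eta))$. So the positive part of this valuation has average at most $1$ over $u$. Summing over the roots, we find $u$ with $Vm\le u<q$ such that, as a polynomial in $k$,
\begin{equation}\label{goodclass}
\ord W(qk+u)\le Cm^2.
\end{equation}

Let $s=s(a_g;p,r)$. We may assume that $s<Vm$. By Lemma \ref{count}(3), the sections $a_g(qk+u-\ell)$ with $0\le\ell<Vm$ satisfy $Vm-s$ relations $(\gamma_\ell)$ modulo $p^r$ that are independent modulo $p$. For such a relation put $N=\sum\gamma_\ell N_\ell$. By \eqref{shifts} we have $N(qk+u)\v e(qk+u)\equiv0\pmod{p^r}$ for all $k\ge0$. Since $J^2\le Cm$, Lemma \ref{classes} gives $\ord N(qk+u)\ge r-Cm$. Each differentiation with respect to $k$ produces a factor $q$, so
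$$
\ord N^{(\mu)}(qk+u)\ge r-Cm-Jm\qquad(0\le\mu<m).
$$
As $J\le\log_pr+C$, the right side is at least $\varepsilon r/2$ for large $r$.

Extend the relations to a basis of $\Z_p^{Vm}$ and change the rows of $W$ accordingly. Together with \eqref{goodclass} this gives
$$
(Vm-s)\,\varepsilon r/2\le Cm^2.
$$
Since $m=o(r)$, we conclude that $s\ge(V-o(1))m$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
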